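\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\fl}{\tilde\varrho}

\begin{document}

\title{\bf Airy functions and Sasakian volumes\\ from $\mathcal{N}=2$ matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Martelli and Sparks conjectured that the large $N$ free energy of M2 branes at a Calabi-Yau four-fold singularity, as a function of trial R-charges, is determined by the Sasakian volume function. We prove this conjecture, together with its extension to all orders in $1/N$, for the $U(N)$ theories with three adjoint fields and any number of flavours. These describe M2 branes at the hypersurfaces $T_+T_-=P(z_1,z_2,z_3)$, which are generically non-toric. For every squashing of the three-sphere and all positive trial R-charges, the partition function is an Airy function with explicit argument, up to a constant factor and a relative error $O(\ex^{-c\sqrt N})$. This establishes the Airy conjecture for these theories, which include the ADHM theory and the flavoured $V_{5,2}$ theory. The proof needs neither a saddle point ansatz nor a free Fermi gas. It rests on an exact contour identity for the interacting eigenvalue gas.
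\end{abstract}

\tableofcontents

\section{Introduction}

Supergravity predicts that the free energy of $N$ coincident M2 branes grows like $N^{3/2}$ \cite{KT}. Localization on the three-sphere \cite{KWY,Jafferis,HHL} turns this prediction into a statement about a finite-dimensional integral $Z$, which was confirmed first for the ABJM theory \cite{DMP} and then for $\mathcal{N}=3$ quivers \cite{HKPT}. With only $\mathcal{N}=2$ supersymmetry, $Z$ depends on a choice of trial R-charges. For M2 branes at the tip of a Calabi-Yau cone with link $Y$, Martelli and Sparks \cite{MS} conjectured that
\begin{equation}\label{MSconj}
-\log|Z|\ \sim\ N^{3/2}\sqrt{\frac{2\pi^6}{27\,\Vol(Y)}}
\end{equation}
holds for all trial R-charges, where $\Vol(Y)$ is the volume of a Sasakian metric with the corresponding Reeb vector field. They checked this for a family of hypersurface singularities and for one toric singularity. It has also been checked for many other non-chiral theories \cite{CKK,JKPS,GHP,AF}, and recently for some chiral ones \cite{chiral}. These computations rest on a saddle point, found from an ansatz or numerically, and do not bound the rest of the integral.

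A much finer statement is now expected. In the ABJM theory the whole $1/N$ expansion sums to an Airy function \cite{FHM}, and the same happens in many other models that can be rewritten as a free Fermi gas \cite{MP,MezeiPufu,loci,HKP}. The \emph{Airy conjecture} \cite{BHR,Hristov,GH,tale} asserts that this persists for $\mathcal{N}=2$ M2 brane theories with arbitrary R-charges, on the squashed sphere $S^3_b$. The Airy function has recently been obtained on the gravity side, from proposed equivariant localization formulas for M-theory \cite{CH,BGGPS,Hosseini}. In field theory it has been derived only on special loci in parameter space, and elsewhere the evidence is numerical or limited to the first few orders; see \cite{tale,Hong} for the status. For example, the theory dual to AdS$_4\times V_{5,2}$ on the round sphere lies on none of these loci.

In this paper we prove both conjectures for an infinite class of theories. They have gauge group $U(N)$, three adjoint fields and $N_f\geq 1$ flavours, and their Abelian moduli spaces are the weighted homogeneous hypersurfaces $\{T_+T_-=P(z_1,z_2,z_3)\}\subset\C^5$. This includes all the hypersurfaces $X_n$ considered in \cite{MS}. Write $Q=b+b^{-1}$.

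\begin{theorem}
Let $Z(N)$ be the $S^3_b$ partition function \eqref{Z} of one of these theories. For every $b>0$ and all trial R-charges and masses satisfying \eqref{range} and \eqref{masses}, there are constants $A$ and $c>0$ such that, as $N\to\infty$,
\begin{equation}\label{airy}
Z(N)=\ex^{A}\,C^{-1/3}\,\Ai\!\left[C^{-1/3}(N-B)\right]\left(1+O(\ex^{-c\sqrt N})\right).
\end{equation}
Here
\begin{equation}\label{Cvol}
C=\left(\frac{2}{Q}\right)^4\frac{6\,\Vol(Y)}{\pi^6}~,
\end{equation}
and $B$ is the rational function \eqref{B}.
\end{theorem}

\noindent The first terms in the expansion of \eqref{airy} are
\begin{equation}
-\log Z=\frac{Q^2}{4}\sqrt{\frac{2\pi^6}{27\,\Vol(Y)}}\left(N^{3/2}-\frac32 BN^{1/2}\right)+\frac14\log N+O(1)~.
\end{equation}
At $b=1$ the leading term is \eqref{MSconj}. The factor $Q^2/4$ agrees with \cite{MPS}, and the logarithm with the supergravity result of \cite{BGMS}. We also find how $A$ depends on the flavours, although we do not compute $A$ completely. The theorem does not cover quivers with several nodes or with non-zero Chern-Simons levels.

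We treat the eigenvalues as a one-dimensional gas with short-range interactions, a point of view taken for $\mathcal{N}=2$ theories by Mari\~no and Putrov \cite{MPint}. The main new step is to show that, where the gas is dense, its smooth density fluctuations are Gaussian up to exponentially small errors. This follows from a contour identity in which residues are traded for the insertion of one more eigenvalue. The cancellation is similar in spirit to Nekrasov's non-perturbative Dyson-Schwinger equations \cite{Nekrasov} and their use for discrete ensembles \cite{BGG}. An ordinary loop equation, of the kind used in \cite{Johansson,BGK}, then expresses the total number of eigenvalues through observables in the dense region. As a result we never need to solve the model near the ends of the eigenvalue distribution.

Section \ref{sec:loc} defines the theories and gives the coefficients. Section \ref{sec:proof} proves the theorem. Sections \ref{sec:An} and \ref{sec:toric} apply it to the hypersurfaces of \cite{MS} and to toric singularities, and section \ref{sec:disc} describes what remains open. Appendix \ref{app:exp} contains the Fourier transforms that we use, and appendix \ref{app:est} proves an a priori bound on the density.

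\section{Localization of flavoured $\mathcal{N}=2$ theories on $S^3_b$}\label{sec:loc}

\subsection{The theories}

Consider a $U(N)$ gauge theory with vanishing Chern-Simons level, adjoint chiral fields $\Phi_1,\Phi_2,\Phi_3$, and flavours $q_\alpha,\tilde q_\alpha$, $\alpha=1,\ldots,N_f$. The superpotential is
\begin{equation}
\mathrm{Tr}\,\Phi_1[\Phi_2,\Phi_3]+\sum_{\alpha}\tilde q_\alpha P_\alpha(\Phi)\,q_\alpha~,
\end{equation}
where the $P_\alpha$ are polynomials. The monopole operators $T_\pm$ obey a quantum relation, and the Abelian moduli space is identified in \cite{flavour} with
\begin{equation}
X=\Big\{T_+T_-=\prod_\alpha P_\alpha(z_1,z_2,z_3)\Big\}\subset\C^5~.
\end{equation}
Give $\Phi_a$ trial R-charge $\Delta_a$, and suppose that $P_\alpha$ is weighted homogeneous of R-charge $d_\alpha$. Put $d=\sum_\alpha d_\alpha$. Then $T_\pm$ have R-charges $\Delta_\pm=d/2\pm\Delta_m$, where $\Delta_m$ describes mixing with the topological symmetry. We assume
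\begin{equation}\label{range}
\Delta_1+\Delta_2+\Delta_3=2~,\qquad \Delta_a>0~,\qquad \Delta_\pm>0~,\qquad 0<d_\alpha<2~.
\end{equation}
It is convenient to rescale the charges, defining
\begin{equation}
\epsilon_a=\tfrac Q2\Delta_a~,\qquad \epsilon_\pm=\tfrac Q2\Delta_\pm~,\qquad h_\alpha=\tfrac Q2 d_\alpha~,\qquad h=\sum_\alpha h_\alpha=\epsilon_++\epsilon_-~.
\end{equation}
We also write $e_2=\epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_3\epsilon_1$ and $e_3=\epsilon_1\epsilon_2\epsilon_3$.

The R-charges of $q_\alpha$ and $\tilde q_\alpha$ add up to $2-d_\alpha$. Their difference combines with a real mass into a complex parameter $m_\alpha$, with $\im m_\alpha=Q(\Delta_{\tilde q_\alpha}-\Delta_{q_\alpha})/4$. We assume
\begin{equation}\label{masses}
\sum_\alpha h_\alpha m_\alpha=0~,\qquad |\im m_\alpha|<\tfrac12(Q-h_\alpha)~.
\end{equation}
The first condition fixes the freedom to mix with the central $U(1)$ of the gauge group. The second says that all flavours have positive R-charge.

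\subsection{The matrix model}

Two chiral fields of R-charge $\Delta$ and opposite weights contribute a product of double sine functions $D_\eta(x)=s_b(\ii\eta-x)s_b(\ii\eta+x)$, where $\eta=Q(1-\Delta)/2$ \cite{HHL}. For $|\im x|<Q/2-|\eta|$,
\begin{equation}\label{D}
\log D_\eta(x)=\int_0^\infty\frac{\dd k}{k}\left[\frac{\sinh\eta k\,\cos kx}{S(k)}-\frac{4\eta}{k}\right],\qquad S(k)=\sinh\frac{bk}{2}\sinh\frac{k}{2b}~.
\end{equation}
With $\eta_a=Q/2-\epsilon_a$, the localized partition function is
\begin{equation}\label{Z}
Z(N)=\frac{\lambda^N}{N!}\int_{\R^N}\prod_{i=1}^N\dd x_i\,\ex^{-V(x_i)}\prod_{i<j}f(x_i-x_j)~,
\end{equation}
where
\begin{align}
f(x)&=4\sinh(\pi bx)\sinh(\pi x/b)\prod_{a=1}^3D_{\eta_a}(x)~,\\
V(x)&=\pi Q\Delta_m x-\sum_\alpha\log D_{h_\alpha/2}(x-m_\alpha)~.
\end{align}
The constant $\lambda=\prod_aD_{\eta_a}(0)^{1/2}>0$ comes from the zero weights of the adjoint fields. Note that
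\begin{equation}\label{fzero}
f(x)=(2\pi\lambda x)^2\,(1+O(x^2))~.
\end{equation}
We take \eqref{Z} as the definition of $Z(N)$, and the theorem is a statement about this integral.

\subsection{The Airy coefficients and volumes}

The Sasakian volume is given by the leading pole of the Hilbert series of $X$ \cite{MSY}. For our hypersurfaces this is
\begin{equation}\label{vol}
\Vol(Y)=\frac{\pi^4}{48}\,\frac{d}{\Delta_1\Delta_2\Delta_3\Delta_+\Delta_-}~.
\end{equation}
As in \cite{MS}, we use the same formula when the link is singular. We shall prove \eqref{airy} with
\begin{align}
C&=\frac{h}{8\pi^2e_3\,\epsilon_+\epsilon_-}~,\label{C}\\
B&=\frac{h}{24\,\epsilon_+\epsilon_-}\left(\frac{e_2}{e_3}-Q\right)+\frac{1}{24\,e_3}\Big[h\,(e_2+1-Q^2)+\sum_\alpha h_\alpha\,(h_\alpha^2-12m_\alpha^2)\Big]~.\label{B}
\end{align}
By \eqref{vol}, equation \eqref{C} is the same as \eqref{Cvol}. We shall also show that, for $m_\alpha=0$,
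\begin{equation}\label{A}
A=A_0(b,\Delta_a,\Delta_\pm)+\frac1{16}\int_{\R+\ii0}\frac{\dd k}{k}\,\frac{\big(\sum_\alpha\sinh\frac{h_\alpha k}{2}\big)^2}{S(k)\prod_a\sinh\frac{\epsilon_ak}{2}}~,
\end{equation}
where $A_0$ does not depend on how $d$ is divided among the flavours.

These formulas can be compared with M-theory. Define the equivariant Chern classes of the virtual tangent bundle of $X$ by
\begin{equation}
\sum_jc_jt^j=\frac{(1-\epsilon_+t)(1-\epsilon_-t)}{1-ht}\prod_a(1-\epsilon_at)~.
\end{equation}
Then $c_2=e_2+\epsilon_+\epsilon_-$, $c_3=-e_3+\epsilon_+\epsilon_-(h-Q)$ and $c_4=\epsilon_+\epsilon_-(e_2-Qh+h^2)$. For $N_f=1$, equation \eqref{B} therefore reads
\begin{equation}\label{chern}
B=\frac{h}{24\,e_3\,\epsilon_+\epsilon_-}\,(c_4+Qc_3+c_2)~.
\end{equation}
This is the charge shift predicted from the eleven-dimensional $X_8$ coupling \cite{BGGPS}, in the form given in equations (2.15) and (2.16) of \cite{Hosseini}.

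\section{The M-theory limit of the matrix model}\label{sec:proof}

Until section \ref{sec:invert} we set $m_\alpha=0$, so that the integrand of \eqref{Z} is non-negative. The letters $c$ and $K$ denote positive constants that may change from line to line. Unless stated otherwise they are independent of the chemical potential $\mu$, which tends to $+\infty$.

\subsection{The eigenvalue gas}

Let $\cH$ be the space of functions $g$ that are holomorphic in some strip $|\im x|<c$ and satisfy $|g(x)|\leq K\ex^{-c|\re x|}$ there. We call a subset of $\cH$ \emph{bounded} if the same $c$ and $K$ serve for all its members. By shifting contours, the Fourier transform $\hat g(k)=\int g(x)\ex^{-\ii kx}\dd x$ maps bounded subsets of $\cH$ to bounded subsets. We write $(g,g')=\int_\R gg'\,\dd x$.

Put $f=\ex^{-U}$. Appendix \ref{app:exp} shows that $U+\log\tanh^2x\in\cH$, and that
\begin{equation}\label{Uhat}
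\hat U(k)=\frac{2\pi\sigma(k)}{k}~,\qquad \sigma(k)=\frac{2\prod_a\sinh\frac{\epsilon_ak}{2}}{S(k)}=\frac{\prod_a(1-\ex^{-\epsilon_ak})}{(1-\ex^{-bk})(1-\ex^{-k/b})}~.
\end{equation}
Thus $\hat U$ is positive on the real axis, and
\begin{equation}\label{ubeta}
\hat U(k)=u\,(1+\beta k^2+\cdots)~,\qquad u=2\pi e_3~,\qquad \beta=\frac{1-e_2}{12}~.
\end{equation}
The same appendix shows that $V''\in\cH$, and that $V$ approaches exponentially fast the function $V_\infty(x)=a_\pm|x|$ for $\pm x>0$, with
\begin{equation}\label{Vdata}
a_\pm=2\pi\epsilon_\pm~,\qquad I_V\equiv\int_\R(V-V_\infty)\,\dd x=\frac{\pi}{12}\sum_\alpha h_\alpha\,(Q^2-2-h_\alpha^2)~.
\end{equation}
Both $\hat U$ and $1/\hat U$ are holomorphic and polynomially bounded in a thin strip. Hence convolution with $U$, and its inverse $M$, preserve $\cH$ and its bounded subsets.

Define $\Xi(\mu)=\sum_{N\geq0}\ex^{\mu N}Z(N)$. This is an entire function, because $Z(N)\leq K^N/N!$ by \eqref{stable}. For real $\mu$ it normalizes a probability measure on finite configurations of eigenvalues, with one-body weight $\lambda\ex^{W}$, where $W=\mu-V$. We denote the expectation by $\E$ and describe a configuration by $\varrho=\sum_i\delta_{x_i}$, so that $\varrho(g)=\sum_ig(x_i)$. Singling out one integration variable in \eqref{Z} gives
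\begin{equation}\label{GNZ}
\E\sum_j\Gamma(x_j,\varrho-\delta_{x_j})=\lambda\int_\R\dd t\;\E\left[\ex^{W(t)-U*\varrho(t)}\,\Gamma(t,\varrho)\right]
\end{equation}
for any $\Gamma$ for which either side converges absolutely. This is the Georgii-Nguyen-Zessin identity \cite{GNZ}.

The usual large $N$ saddle point corresponds to the density
\begin{equation}
\rho_0(x)=\frac1u\max\{\mu-V(x),0\}~.
\end{equation}
It is bounded by $K\mu$ and is Lipschitz uniformly in $\mu$. We need only a rough bound on the deviation $\fl=\varrho-\rho_0$.

\begin{lemma}\label{lem}
For all sufficiently large $\mu$, uniformly for $g$ in a bounded subset of $\cH$ and for $x_0\in\R$,
\[
\E\exp\big|\fl\big(g(\cdot-x_0)\big)\big|\leq\exp(\mu^{4/5})~.
\]
\end{lemma}

\noindent The proof is in appendix \ref{app:est}. All that matters below is that the exponent is $o(\mu)$.

\subsection{A Ward identity for the local chemical potential}

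Take $\theta\in[-\pi,\pi]$ and a possibly complex source $\varphi\in\cH$. Put $\mu_\theta=\mu+\ii\theta$ and
\begin{equation}
\langle\mathcal O\rangle_\varphi=\E\big[\mathcal O\,\ex^{\ii\theta N+\fl(\varphi)}\big]~,\qquad \nu(x)=\mu_\theta-V(x)+\varphi(x)-U*\varrho(x)~.
\end{equation}
These averages are not normalized; for instance $\langle1\rangle_0=\Xi(\mu_\theta)/\Xi(\mu)$. The identity \eqref{GNZ} holds for $\langle\cdot\rangle_\varphi$, with $W-U*\varrho$ replaced by $\nu$. The saddle point equation is $\nu=0$. We now show that it holds on average, with an exponentially small error.

\begin{proposition}\label{ward}
Uniformly for $|\theta|\leq\pi$ and for $g,\varphi$ in a bounded subset of $\cH$,
\[
\big\langle(g,\nu)\big\rangle_\varphi=O(\ex^{-c\mu})~.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: factorizing the interaction.} For $0<\im z<u$ define
\begin{equation}\label{psi}
\log\psi(z)=-\frac{\ii}{2u}\int_\R\coth\frac{\pi(z-x)}{u}\,U(x)\,\dd x=-\ii\int_\R\frac{\dd k}{2\pi}\,\hat U(k)\,\frac{\sin k(z-\ii u/2)}{2\sinh(uk/2)}~.
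\end{equation}
The second form shows that $\psi(\ii u-z)=1/\psi(z)$, and that $\psi$ is positive on the imaginary axis. The first shows that $\log\psi\to\mp\ii/2$ as $\re z\to\pm\infty$.

The kernel $\frac{\ii}{2u}\coth\frac{\pi z}{u}$ has period $\ii u$ and a pole $\ii/2\pi z$. By the Plemelj formula, the boundary values of $\psi$ therefore obey
\begin{equation}\label{shift}
\psi(z)=f(z)\,\psi(z+\ii u)
\end{equation}
for real $z\neq0$. This relation continues $\psi$ to a slightly wider strip. Near its pole, the real part of the kernel is half the Poisson kernel plus a bounded term. Since $U(x)=-2\log|x|+O(1)$ near $x=0$, we get $\log|\psi(z)|=\log|z|+O(1)$. So $\psi$ has a simple zero at $0$, a simple pole at $\ii u$, and no other zeros or poles in the wider strip.

Equation \eqref{shift} can be written as $f(z)=\psi(z)\psi(-z)$. Comparing with \eqref{fzero}, and using positivity on the imaginary axis, gives $\psi'(0)=-2\pi\ii\lambda$. Hence
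\begin{equation}\label{res}
\mathop{\mathrm{Res}}_{z=\ii u}\psi(z)=\frac{1}{2\pi\ii\lambda}~.
\end{equation}

We also need the even functions
\begin{equation}
q(z)=-\int_\R\frac{\dd k}{2\pi}\,\hat U(k)\,\frac{1-\cos kz}{4\sinh^2(uk/2)}~,\qquad G(z)=\frac{(\pi/u)^2\,\ex^{-q(z)}}{\sinh^2(\pi z/u)}~,
\end{equation}
defined for $|\im z|<u$. The only pole of $G$ there is $G(z)=z^{-2}+O(1)$. From \eqref{psi} one finds $q(z+\ii u)-q(z)=-\log\psi(-z)$, so that
\begin{equation}\label{Gshift}
G(z+\ii u)=\psi(-z)\,G(z)~,\qquad -u<\im z<0~.
\end{equation}
On each horizontal line in this domain $q''$ decays exponentially, and its integral is $-\hat U(0)/u^2=-1/u$. Thus $q(z)=-|\re z|/2u+O(1)$, and on each line $0<|\im z|<u$ we have
\begin{equation}\label{Gbound}
|G(z)|\leq K\exp\left[-\left(2\pi-\tfrac12\right)|\re z|/u\right].
\end{equation}

\emph{Step 2: an exact identity.} Let $L$ be a fixed small multiple of $\mu$, chosen so that $\rho_0\geq\mu/2u$ on $[-4L,4L]$. Take a point $y$ on a fixed line $0<\im y<u$, with $|\re y|\leq L$. For $0<\im t<u$ define
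\begin{equation}
\Psi(t)=\exp(\kappa_t,\nu)~,\qquad \kappa_t(x)=\frac{\ii}{2u}\left[\coth\frac{\pi(t-x)}{u}-\coth\frac{\pi(y-x)}{u}\right].
\end{equation}
Then $\Psi(y)=1$, and
\begin{equation}
\Psi(t)=\exp(\kappa_t,\mu_\theta-V+\varphi)\,\prod_j\frac{\psi(t-x_j)}{\psi(y-x_j)}~.
\end{equation}
Fix a sufficiently small $\delta>0$, with $\delta<\im y$. As in step 1, $\Psi$ continues meromorphically to $-2\delta<\im t<u+2\delta$, and
\begin{equation}\label{Psishift}
\Psi(t)=\ex^{\nu(t)}\,\Psi(t+\ii u)~,\qquad \ex^{\nu(t)}=\ex^{\mu_\theta-V(t)+\varphi(t)}\prod_jf(t-x_j)~.
\end{equation}
Its only poles are at $t=x_j+\ii u$, and almost surely they are simple.

Write $z=t-y$, and introduce the even entire cutoff
\begin{equation}
\Theta(z)=\frac{1}{\sqrt\pi}\int_{-L}^L\ex^{-(z-x)^2}\dd x~.
\end{equation}
We integrate $\Theta(z)G(z)\Psi(t)$ around the strip $\delta\leq\im t\leq u+\delta$ and then average. At fixed $\mu$, and at a fixed distance from the poles, $|\Psi(t)|$ grows at most exponentially in $N$ and $|t|$. Since $\Xi$ is entire and $\Theta$ has Gaussian tails, all the contour shifts and interchanges of integrals below are justified.

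The residue at $t=y$ is $\Theta(0)\Psi'(y)$. By \eqref{res} and \eqref{Gshift}, the residue at $x_j+\ii u$ is
\[
\frac{1}{2\pi\ii\lambda}\,\Theta(x_j-y+\ii u)\,G(x_j-y)\,\Psi^{(j)}(x_j+\ii u)~,
\]
where $\Psi^{(j)}$ is computed from the configuration without $x_j$. Now apply \eqref{GNZ} and then \eqref{Psishift}. The factors of $\lambda$ cancel, and $2\pi\ii$ times the average of the sum of these residues equals
\[
\int_\R\dd t\;\Theta(z+\ii u)\,G(z)\,\big\langle\ex^{\nu(t)}\Psi(t+\ii u)\big\rangle_\varphi=\int_\R\dd t\;\Theta(z+\ii u)\,G(z)\,\langle\Psi(t)\rangle_\varphi~.
\]
The last contour can be moved to $\im t=\delta$. We obtain
\begin{align}\label{exact}
2\pi\ii\,\Theta(0)\,\langle\Psi'(y)\rangle_\varphi={}&\int_{\im t=\delta}\dd t\,\big[\Theta(z)-\Theta(z+\ii u)\big]\,G(z)\,\langle\Psi(t)\rangle_\varphi\nonumber\\
&-\int_{\im t=u+\delta}\dd t\;\Theta(z)\,G(z)\,\langle\Psi(t)\rangle_\varphi~.
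\end{align}

\emph{Step 3: both integrals are exponentially small.} Decompose $\nu=\nu_0-U*\fl+\ii\theta+\varphi$, where
\[
\nu_0=\mu-V-U*\rho_0=\min\{\mu-V,0\}+O(1)~.
\]
Consider $\log|\Psi(t)|=\re(\kappa_t,\nu)$ on the line $\im t=\delta$. The source $\varphi$ contributes $O(1)$. Since $\int\kappa_t\,\dd x=\ii z/u$, the term $\ii\theta$ contributes $-\theta\re z/u$. The other two terms are real, so they only see $\re\kappa_t$. This is the difference of two fixed functions in $\cH$, translated to $\re t$ and to $\re y$. Hence $\nu_0$ contributes $O(1)$ if $|\re z|\leq2L$, and $O(1+|\re t|)$ in general. The term $U*\fl$ and the weight $\ex^{\fl(\varphi)}$ are controlled by Lemma \ref{lem} and H\"older's inequality. Altogether
\begin{equation}\label{lower}
|\langle\Psi(t)\rangle_\varphi|\leq\exp\big[\pi|\re z|/u+o(\mu)\big]~,\qquad \im t=\delta~,\quad|\re z|\leq2L~.
\end{equation}

On the upper line we use $\Psi(t+\ii u)=\ex^{-\nu(t)}\Psi(t)$, with $t=x+\ii\delta$. The function $\tilde U(x)=-\log|f(x+\ii\delta)|$ belongs to $\cH$, and
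\begin{equation}
\int_\R\tilde U\,\dd x=u-2\pi\delta~.
\end{equation}
Indeed, $-\int\log|\tanh^2(x+\ii\delta)|\,\dd x=\pi^2/2-2\pi\delta$, while the integral of $U+\log\tanh^2x$ is unchanged by the shift. For $|x|\leq3L$ it follows that
\[
\log|\ex^{-\nu(t)}|=-u\rho_0(x)+\tilde U*\varrho(x)+O(1)=-2\pi\delta\,\rho_0(x)+\tilde U*\fl(x)+O(1)~.
\]
So on the upper line \eqref{lower} holds with an additional factor $\ex^{-\pi\delta\mu/u}$. For $|\re z|>2L$ the same reasoning gives the bound $\ex^{K(\mu+|\re z|)}$ on both lines.

We now insert these bounds and \eqref{Gbound} in \eqref{exact}. For $|\re z|>2L$ the cutoffs are $O(\ex^{-(\re z)^2/4})$, and this region is negligible. For $|\re z|\leq2L$ the cutoffs are bounded, and on the lower line
\[
|G(z)\langle\Psi(t)\rangle_\varphi|\leq\exp\left[-\left(\pi-\tfrac12\right)|\re z|/u+o(\mu)\right].
\]
The upper integral is $O(\ex^{-c\mu})$ because of its additional factor. In the lower integral, the region $|\re z|\geq L/2$ gives $O(\ex^{-c\mu})$ by the last bound. In the remaining region $\Theta(z)-\Theta(z+\ii u)=O(\ex^{-L^2/4})$. Since $\Theta(0)\to1$, we conclude that $\langle\Psi'(y)\rangle_\varphi=O(\ex^{-c\mu})$. Explicitly,
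\begin{equation}\label{special}
\big\langle(p_y,\nu)\big\rangle_\varphi=O(\ex^{-c\mu})~,\qquad p_y(x)=\frac{(\pi/u)^2}{\sinh^2(\pi(y-x)/u)}~,\qquad|\re y|\leq L~.
\end{equation}
For $|\re y|>L$, Lemma \ref{lem} bounds the same average by $(1+|y|)\,\ex^{o(\mu)}$.

\emph{Step 4: general test functions.} The function $p_{\ii u/2}\in\cH$ has non-zero integral. Subtracting a multiple of it from $g$ leaves a derivative $g_1'$, with $g_1$ in a bounded subset of $\cH$. By Cauchy's formula,
\[
g_1'(x)=\frac{1}{2\pi\ii}\oint g_1(y)\,p_y(x)\,\dd y~,
\]
where the contour consists of two lines $\im y=\pm\delta'$ close to the real axis. Since $p_y=p_{y+\ii u}$, the estimate \eqref{special} applies on both lines. The region $|\re y|>L$ contributes $O(\ex^{-c\mu})$ because $g_1$ decays exponentially.
\end{proof}

\subsection{Gaussian fluctuations}

Write $M=u^{-1}+M_1\partial_x^2$, where $M_1$ has Fourier multiplier $(1/u-1/\hat U)/k^2$. This multiplier is holomorphic and bounded in a thin strip, and equals $\beta/u$ at $k=0$. Define
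\begin{equation}\label{rhobar}
\bar\rho=M(\mu_\theta-V)=\frac{\mu_\theta-V}{u}-M_1V''~,
\end{equation}
so that $U*\bar\rho=\mu_\theta-V$. The last term of \eqref{rhobar} lies in $\cH$. Applying Proposition \ref{ward} to $Mg$ gives
\begin{equation}\label{linear}
\langle\varrho(g)\rangle_\varphi=\big[\bar\rho(g)+(\varphi,Mg)\big]\langle1\rangle_\varphi+O(\ex^{-c\mu})~.
\end{equation}

Replace $\varphi$ by $s\varphi$. The error is holomorphic in $s$ and uniformly small for $|s|\leq1$, so by Cauchy's estimate we may differentiate at $s=0$. Combining the result with \eqref{linear} at zero source, and absorbing powers of $\mu$ into the error, we find
\begin{equation}\label{quadratic}
\langle\varrho(g)\varrho(\varphi)\rangle_0=\big[\bar\rho(g)\bar\rho(\varphi)+(\varphi,Mg)\big]\langle1\rangle_0+O(\ex^{-c\mu})~.
\end{equation}
Taking instead $g=\varphi$ gives the differential equation
\[
\partial_s\langle1\rangle_{s\varphi}=\big[(\bar\rho-\rho_0)(\varphi)+s\,(\varphi,M\varphi)\big]\langle1\rangle_{s\varphi}+O(\ex^{-c\mu})~.
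\]
The coefficient in square brackets is bounded as $\mu\to\infty$. Integrating from $0$ to $1$,
\begin{equation}\label{gauss}
\E\big[\ex^{\ii\theta N+\varrho(\varphi)}\big]=\ex^{\bar\rho(\varphi)+\frac12(\varphi,M\varphi)}\left(\E\,\ex^{\ii\theta N}+O(\ex^{-c\mu})\right).
\end{equation}

\subsection{Evaluating the grand potential}

The number $N=\varrho(1)$ is not covered by these formulas, since $1\notin\cH$. However, the linear growth of $V$ lets us trade it for observables that are covered.

Let $v$ be the linear combination of $1$ and $\tanh x$ with $v(\pm\infty)=\pm1/a_\pm$. Then $1-vV'\in\cH$. Put
\begin{equation}
v_*=\frac1{a_+}+\frac1{a_-}~,\qquad \Lambda(x,y)=\big(v(x)-v(y)\big)\,U'(x-y)~.
\end{equation}
Integrating by parts in \eqref{Z} shows that
\[
\sum_iv'(x_i)-\sum_iv(x_i)V'(x_i)-\sum_{i<j}\Lambda(x_i,x_j)
\]
has zero average for each $N$. Since $\Lambda(x,x)=-2v'(x)$, the first and last sums combine into $-\frac12(\varrho\otimes\varrho)(\Lambda)$. Therefore
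\begin{equation}\label{virial}
\langle N\rangle_0=\Big\langle\varrho(1-vV')-\tfrac12(\varrho\otimes\varrho)(\Lambda)\Big\rangle_0~.
\end{equation}

The kernel $\Lambda$ is holomorphic in a product of thin strips, where it is $O(\ex^{-c|\re x|-c|\re y|})$. Apply Cauchy's formula in each variable with the kernel $g_t(x)=\ex^{-(t-x)^2}/(t-x)$. For $t$ on the contour, the functions $\ex^{-c|\re t|/2}g_t$ form a bounded subset of $\cH$. So $\Lambda$ is an absolutely convergent integral of products of functions from this subset, and \eqref{quadratic} applies to it. Thus
\begin{equation}\label{ode}
\langle N\rangle_0=(n_1+n_2)\,\langle1\rangle_0+O(\ex^{-c\mu})~,
\end{equation}
where
\begin{equation}
n_1=\bar\rho(1-vV')-\tfrac12(\bar\rho\otimes\bar\rho)(\Lambda)~,\qquad n_2=-\frac12\int_\R\frac{\dd k}{2\pi}\,\frac{\hat\Lambda(k,-k)}{\hat U(k)}~.
\end{equation}

We first compute $n_2$. Since $\int(v(y+r)-v(y))\,\dd y=v_*r$, the function $\hat\Lambda(k,-k)$ is the Fourier transform of $v_*rU'(r)$, which is $-2\pi v_*\sigma'(k)$. Using \eqref{Uhat} and $\int_0^\infty\log(1-\ex^{-\epsilon k})\,\dd k=-\pi^2/6\epsilon$, we get
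\begin{equation}\label{n2}
n_2=\frac{v_*}{2\pi}\int_0^\infty k\,\frac{\sigma'}{\sigma}\,\dd k=-\frac{v_*}{2\pi}\int_0^\infty\log\sigma\,\dd k=\frac{\pi v_*}{12}\left(\frac{e_2}{e_3}-Q\right).
\end{equation}

To compute $n_1$, restrict its integrals to $[-R,R]$ and let $R\to\infty$. Since $U'$ is odd, we may replace $\frac12\Lambda(x,y)$ by $v(x)U'(x-y)$, taken as a principal value. If $y$ ran over all of $\R$, the relation $(U*\bar\rho)'=-V'$ would make this term cancel $-\bar\rho(vV')$. What remains is
\begin{equation}
n_1=\lim_{R\to\infty}\left[\int_{-R}^R\bar\rho\,\dd x+\int_{|x|<R}\dd x\int_{|y|>R}\dd y\;v(x)\,U'(x-y)\,\bar\rho(x)\bar\rho(y)\right].
\end{equation}
By \eqref{rhobar}, the first term is
\[
\frac1u\left[2\mu_\theta R-\tfrac12(a_++a_-)R^2-I_V-\beta\,(a_++a_-)\right]+o(1)~.
\]
The second is concentrated near $x,y=\pm R$, where $v$ is constant and $\bar\rho$ is linear up to exponentially small terms. Near $+R$ put $r=y-x$. For the linear function $\bar\rho=(\mu_\theta-a_+x)/u$ one has
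\[
\int_{R-r}^R\bar\rho(x)\bar\rho(x+r)\,\dd x=\frac1{u^2}\left[(\mu_\theta-a_+R)^2\,r-\tfrac16a_+^2r^3\right].
\]
We integrate this against $-U'(r)/a_+$, using $\int_0^\infty U\,\dd r=u/2$ and $\int_0^\infty r^2U\,\dd r=-u\beta$. The result is $[(\mu_\theta-a_+R)^2+\beta a_+^2]/(2ua_+)$. The region near $-R$ gives the same expression with $a_-$. All dependence on $R$ cancels in the sum, and
\begin{equation}\label{n1}
n_1=\frac{v_*}{2u}\,\mu_\theta^2-\frac{I_V}{u}-\frac{\beta\,(a_++a_-)}{2u}~.
\end{equation}

Substituting \eqref{ubeta} and \eqref{Vdata} in \eqref{n2} and \eqref{n1} gives $n_1+n_2=C\mu_\theta^2+B$, with $C$ and $B$ as in \eqref{C} and \eqref{B} at $m_\alpha=0$. Multiplying \eqref{ode} by $\Xi(\mu)$, we have proved that
\begin{equation}\label{Xiode}
\Xi'(\mu_\theta)=(C\mu_\theta^2+B)\,\Xi(\mu_\theta)+O(\ex^{-c\mu})\,\Xi(\mu)~,\qquad|\theta|\leq\pi~.
\end{equation}

\subsection{Evaluating the partition function}\label{sec:invert}

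At $\theta=0$, equation \eqref{Xiode} gives $(\log\Xi)'$ up to an integrable error. So there is a constant $A$ such that
\begin{equation}
\log\Xi(\mu)=J(\mu)+O(\ex^{-c\mu})~,\qquad J(\mu)=\tfrac13C\mu^3+B\mu+A~.
\end{equation}
Next we integrate \eqref{Xiode} in $\theta$, with integrating factor $\ex^{-J(\mu_\theta)}$. The error is not amplified, because $\re J(\mu_\theta)=J(\mu)-C\mu\theta^2$ decreases with $|\theta|$. Hence
\begin{equation}\label{Xifinal}
\Xi(\mu_\theta)=\ex^{J(\mu_\theta)}+O\big(\ex^{\re J(\mu)-c\mu}\big)~,\qquad|\theta|\leq\pi~.
\end{equation}

We can now restore the masses. They replace $V$ by $V-\varphi$, where
\[
\varphi(x)=\sum_\alpha\big[\log D_{h_\alpha/2}(x-m_\alpha)-\log D_{h_\alpha/2}(x)\big]~.
\]
Recall that $\log D_{h_\alpha/2}(x)$ approaches $\mp\pi h_\alpha x$ as $\re x\to\pm\infty$. The conditions \eqref{masses} then imply $\varphi\in\cH$, and shifting the contour in each term gives $\int\varphi\,\dd x=-\pi\sum_\alpha h_\alpha m_\alpha^2$. By \eqref{gauss}, equation \eqref{Xifinal} remains valid after the replacement
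\begin{equation}\label{Jshift}
J(\mu)\ \to\ J(\mu)+\frac{\mu}{u}\int_\R\varphi\,\dd x-(M\varphi,V)+\tfrac12(M\varphi,\varphi)~.
\end{equation}
This changes $A$, and adds to $B$ the mass term in \eqref{B}.

Finally, take $\mu=\sqrt{N/C}$ in
\begin{equation}
Z(N)=\int_{-\pi}^\pi\frac{\dd\theta}{2\pi}\;\Xi(\mu_\theta)\,\ex^{-N\mu_\theta}~.
\end{equation}
Replacing $\Xi$ by $\ex^J$, and then extending the integral to $\theta\in\R$, makes an error $O(\ex^{\re J(\mu)-N\mu-c\mu})$. The extended integral is the standard representation of $\ex^AC^{-1/3}\Ai[C^{-1/3}(N-B)]$. It equals
\[
\ex^{J(\mu)-N\mu}\int_\R\frac{\dd\theta}{2\pi}\,\ex^{-C\mu\theta^2+\ii B\theta-\ii C\theta^3/3}=\frac{\ex^{J(\mu)-N\mu}}{\sqrt{4\pi C\mu}}\,(1+o(1))~.
\]
The relative error is therefore $O(\sqrt\mu\,\ex^{-c\mu})$, and this completes the proof of the theorem. \hfill$\square$

\medskip
It remains to derive \eqref{A}. Take two massless theories with the same $b$, $\Delta_a$ and $\Delta_\pm$, and with potentials $V_1$ and $V_2$. Then $\varphi=V_1-V_2$ is an even function in $\cH$, and \eqref{Jshift} gives
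\begin{equation}
A_2-A_1=-\tfrac12(M\varphi,V_1+V_2)=\frac12\int_{\R+\ii0}\frac{\dd k}{2\pi}\,\frac{\hat V_2^2-\hat V_1^2}{\hat U}~.
\end{equation}
Here $\hat V=-\pi\sum_\alpha\sinh(h_\alpha k/2)/(kS(k))$ is the transform of the even part of $V$, by \eqref{Dsplit}. Its double pole is to be taken as a finite part, which for an even integrand is the same as displacing the contour. Inserting \eqref{Uhat} gives \eqref{A}.

\section{The $\mathcal{A}_{n-1}$ hypersurfaces}\label{sec:An}

Take one flavour with $P=z_1^2+z_2^2+z_3^n$. After a linear change of variables, $X$ is the hypersurface $X_n$ of \cite{MS}. Setting $\Delta_m=0$, the R-charges are
\begin{equation}
\Delta_1=\Delta_2=\Delta_\pm=\Delta~,\qquad\Delta_3=2(1-\Delta)~,\qquad d=2\Delta~,
\end{equation}
with $\Delta=n/(n+1)$. If the term $z_3^n$ is dropped, $X$ becomes the product of $\C$ and the conifold, and $\Delta\in(0,1)$ is a free trial R-charge. In either case, on the round sphere the theorem gives
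\begin{equation}
C=\frac{1}{8\pi^2\Delta^3(1-\Delta)}~,\qquad B=\frac{\Delta^3+8\Delta^2-10\Delta+4}{24\,\Delta^2(1-\Delta)}~.
\end{equation}
The leading free energy is $\frac{4\pi}{3}\sqrt{2\Delta^3(1-\Delta)}\,N^{3/2}$. This is the function that was obtained in \cite{MS} from the saddle point of a $U(N)_1\times U(N)_{-1}$ quiver with the same moduli space. The two gauge theories are expected to be infrared dual, but we neither use nor prove this duality.

For $n=1$ we get $C=2/\pi^2$ and $B=3/8$, the known ABJM values at level one \cite{FHM,MP}. For $n=2$ the link is $V_{5,2}$. More generally, $N_f$ flavours with $P_\alpha=z_1^2+z_2^2+z_3^2$ describe $V_{5,2}/\mathbb{Z}_{N_f}$. At $\Delta_m=m_\alpha=0$, and for any squashing,
\begin{equation}
C=\frac{81}{4\pi^2N_fQ^4}~,\qquad B=-\frac{N_f}{6}-\frac{1}{4N_f}+\frac{3}{4Q^2}\left(N_f+\frac{3}{N_f}\right).
\end{equation}
The interaction in \eqref{Z} reduces to a Cauchy determinant, and hence to a free Fermi gas, when one of the $\epsilon_a$ equals $b$ or $1/b$. For $V_{5,2}$ this happens only at $b^2=2$ or $1/2$, the case treated microscopically in \cite{Hosseini}. The theorem holds for every $b$, including the round sphere.

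\section{The toric theories}\label{sec:toric}

If each $P_\alpha$ is one of the coordinates $z_a$, then $X=\{T_+T_-=z_1^{n_1}z_2^{n_2}z_3^{n_3}\}$ is toric. The leading free energy of these theories was computed by the saddle point method in \cite{JKPS}.

The case $(n_1,n_2,n_3)=(0,0,N_f)$ is the ADHM theory. For $N_f=1$ we have $X=\C^4$, with coordinates of R-charges $\Delta_I=(\Delta_1,\Delta_2,\Delta_+,\Delta_-)$. Equations \eqref{C} and \eqref{chern} become
\begin{equation}
C=\frac{2}{\pi^2Q^4\prod_I\Delta_I}~,\qquad B=\frac1{24}-\frac1{12}\sum_I\frac1{\Delta_I}+\frac{1-\frac14\sum_I\Delta_I^2}{3Q^2\prod_I\Delta_I}~.
\end{equation}
These are the coefficients conjectured in \cite{BHR,Hristov,tale} for M2 branes in flat space, with arbitrary squashing and all three flavour parameters turned on.

The $\mathcal{N}=4$ point provides independent checks. At $b=1$, $\Delta_a=(\frac12,\frac12,1)$ and $\Delta_m=m_\alpha=0$ we find
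\begin{equation}
C=\frac{2}{\pi^2N_f}~,\qquad B=\frac{1}{2N_f}-\frac{N_f}{8}~,
\end{equation}
in agreement with the Fermi gas result of \cite{MezeiPufu}. Summing residues, the integral term in \eqref{A} is
\begin{equation}
N_f^2\left(\frac{\log2}{8}-\frac{\zeta(3)}{16\pi^2}\right).
\end{equation}
This is the explicit $N_f^2$ term in the formula for $A$ proposed in \cite{HO}.

An example with only $\mathcal{N}=2$ supersymmetry is the $D_3$ singularity, $(n_1,n_2,n_3)=(1,1,1)$. At $b=1$, $\Delta_a=\frac23$ and $\Delta_m=m_\alpha=0$, the theorem gives $C=27/(32\pi^2)$ and $B=-13/96$.

\section{Discussion}\label{sec:disc}

For the $U(N)$ theories of M2 branes at $T_+T_-=P(z_1,z_2,z_3)$, we have proved the volume formula of \cite{MS} and determined all of its corrections in inverse powers of $N$. The proof also shows where the Airy function comes from. The double zero of the vector multiplet determinant makes the dense gas Gaussian, and the linear growth of the potential then makes the grand potential cubic. No $\mu^2$ term appears because the same constant $\lambda$ occurs in \eqref{Z} and in \eqref{fzero}.

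Two parts of the answer are not determined here. One is the function $A_0$ in \eqref{A}; closed forms for $A$ have been proposed from M-theory in \cite{BGGPS,Hosseini}. The other is the optimal exponent $c$, which should be an instanton action. Both appear to need information about the ends of the eigenvalue distribution, which our argument avoids.

The main open problem is the extension to quivers with Chern-Simons terms. This includes the $U(N)^2$ and $U(N)^3$ matrix models of \cite{MS} themselves. Their integrands oscillate, whereas our proof of Lemma \ref{lem} uses positivity. Proposition \ref{ward} needs only a weak bound on the density as input, so a similarly weak bound on a suitable complex contour would be a natural first step.

\appendix

\section{Expansions and Fourier transforms}\label{app:exp}

For real $x$ and $|\eta|<Q/2$, the formula $\int_0^\infty(1-\cos kx)\,k^{-2}\dd k=\pi|x|/2$ turns \eqref{D} into
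\begin{equation}\label{Dsplit}
\log D_\eta(x)=-2\pi\eta|x|+\int_0^\infty r_\eta(k)\cos kx\,\dd k~,\qquad r_\eta(k)=\frac{\sinh\eta k}{kS(k)}-\frac{4\eta}{k^2}~.
\end{equation}
The last integral tends to zero at large $|x|$, and its Fourier transform is $\pi r_\eta(k)$. Moreover $(\log D_\eta)''$ belongs to $\cH$, since its transform $-\pi k\sinh(\eta k)/S(k)$ does. Hence $\log D_\eta(x)\pm2\pi\eta x$ decays exponentially as $\re x\to\pm\infty$. By a contour shift in $k$, this holds in every closed substrip of $|\im x|<Q/2-|\eta|$. Expanding at small $k$,
\begin{equation}
r_\eta(0)=\tfrac16\,\eta\,(4\eta^2-Q^2+2)~.
\end{equation}
Setting $\eta=h_\alpha/2$ and summing over $\alpha$ gives \eqref{Vdata}.

For the vector multiplet, expanding the logarithms in exponentials shows that the function $\pi Q|x|-\log[4\sinh(\pi bx)\sinh(\pi x/b)]$ has Fourier transform
\begin{equation}
\frac\pi k\left(\coth\frac{bk}{2}+\coth\frac{k}{2b}\right)-\frac{2\pi Q}{k^2}=\frac{\pi\sinh(Qk/2)}{kS(k)}-\frac{2\pi Q}{k^2}~.
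\end{equation}
Since $\sum_a\eta_a=Q/2$, the terms linear in $|x|$ cancel in $U$. Together with \eqref{fzero}, this shows that $U+\log\tanh^2x\in\cH$. Adding the transforms and using $\sum_a\epsilon_a=Q$,
\begin{equation}
\hat U(k)=\frac{\pi}{kS(k)}\Big[\sinh\frac{Qk}{2}-\sum_a\sinh\eta_ak\Big]=\frac{4\pi}{kS(k)}\prod_a\sinh\frac{\epsilon_ak}{2}~,
\end{equation}
which is \eqref{Uhat}.

\section{Proof of Lemma \ref{lem}}\label{app:est}

We combine a regularization of the interaction in the manner of Onsager \cite{Onsager} with a localized energy estimate. The use of one-particle identities such as \eqref{GNZ} to bound the potential has precedents in the theory of Coulomb gases; see for example \cite{Ameur}.

\emph{Regularization.} For small $\tau>0$ put
\begin{equation}
U_\tau=U-\ell_\tau~,\qquad \ell_\tau(x)=\log\left(1+\frac{\sin^2\tau}{\sinh^2x}\right)\geq0~.
\end{equation}
The function $U_\tau$ is smooth, and $U_\tau(0)=-2\log\tau+O(1)$. Uniformly in $\tau$ we have $x^2|U_\tau(x)|\leq K\ex^{-c|x|}$ and $\int\ell_\tau\ex^{|x|}\dd x\leq K\tau$. Also
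\[
\partial_\tau\hat\ell_\tau(k)=2\pi\,\frac{\sinh((\pi/2-\tau)k)}{\sinh(\pi k/2)}\leq2\pi\,\ex^{-\tau|k|}~.
\]
Therefore, for all sufficiently small $\tau$,
\begin{equation}\label{coercive}
\hat U_\tau(k)\geq\frac{2\pi}{|k|}\left(\sigma(|k|)-1+\ex^{-\tau|k|}\right)\geq\frac{c\,\ex^{-\tau|k|}}{1+|k|}~.
\end{equation}
The second inequality uses $|\sigma(|k|)-1|\leq\frac12\ex^{-\tau|k|}$ outside a fixed interval, and $1-\ex^{-\tau|k|}\leq\frac12\sigma(|k|)$ inside it.

So $\|\zeta\|^2=\iint U_\tau(x-y)\,\dd\zeta(x)\dd\zeta(y)$ is non-negative for every finite real measure $\zeta$. Taking $\zeta=\varrho$ at fixed $\tau$ gives
\begin{equation}\label{stable}
\sum_{i<j}U(x_i-x_j)\geq\sum_{i<j}U_\tau(x_i-x_j)\geq-\tfrac12NU_\tau(0)~.
\end{equation}
In particular $\Xi$ is entire, and $N$ has finite exponential moments of all orders.

\emph{Reduction to a mean value.} The real and imaginary parts of $g$ on the real axis extend to functions in a bounded subset of $\cH$. It is therefore enough to show that $\log\E\,\ex^{\fl(g)}=o(\mu^{4/5})$ for real $g$, where from now on $g$ denotes the function translated to $x_0$. By convexity of $s\mapsto\log\E\,\ex^{s\fl(g)}$,
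\begin{equation}\label{convex}
\log\E\,\ex^{\fl(g)}\leq\E'\fl(g)~,
\end{equation}
where $\E'$ refers to the gas with $W=\mu-V+g$. Let $\rho$ be the mean density of this gas. Set
\begin{equation}
\tau=\mu^{-1}~,\qquad\gamma=\mu^{-1/2}~,\qquad\omega(x)=\frac{1}{\cosh\gamma(x-x_0)}~,
\end{equation}
and define the bilinear form $[\zeta,\zeta']=\int\omega^2\,(U_\tau*\zeta')\,\dd\zeta$.

\emph{An upper bound on the local energy.} We estimate the four terms of $\E'[\fl,\fl]$.

First let $E_i=\sum_{j\neq i}U(x_i-x_j)-W(x_i)$. By \eqref{GNZ}, $\E'\sum_i\omega(x_i)^2\ex^{E_i}=\lambda\int\omega^2$. Using $U_\tau\leq U$, $E_i\leq\ex^{E_i}$ and $W\leq u\rho_0+K$, we obtain
\begin{equation}
\E'[\varrho,\varrho]\leq\int\omega^2\rho\,(u\rho_0+K\log\mu)+\lambda\int\omega^2~.
\end{equation}

Next, \eqref{GNZ} and Jensen's inequality give $\rho\geq\lambda\ex^{W-U*\rho}$. Hence $U*\rho\geq W-\log\mu-\rho/\lambda\mu$. On the support of $\rho_0$ we have $W\geq u\rho_0-K$. Since $\rho_0\leq K\mu$ and $|\omega'|\leq\gamma\omega$, we also have $\int\omega^2\rho_0\,(\ell_\tau*\rho)\leq K\int\omega^2\rho$. Thus
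\begin{equation}
[\rho_0,\rho]\geq\int\omega^2\rho_0\,(u\rho_0-K\log\mu)-K\int\omega^2\rho~.
\end{equation}

Finally $U_\tau*\rho_0=u\rho_0+O(1)$, because $\rho_0$ is uniformly Lipschitz and $\tau\rho_0$ is bounded. This evaluates $[\rho,\rho_0]$ and $[\rho_0,\rho_0]$. The leading terms cancel in the sum, and we are left with
\begin{equation}\label{energy}
\E'[\fl,\fl]\leq K\log\mu\int\omega^2\,(\rho+\rho_0+1)~.
\end{equation}

\emph{Comparison with the norm.} Define
\[
\Sigma=\sum_{n\in\mathbb{Z}}\left(\int_{[n,n+1)}\omega\,\dd(\varrho+\rho_0)\right)^2.
\]
Bound the indicator function of $[n,n+1)$ by $\phi(x-n)$, where $\phi(x)=\ex^{1-x^2}$, and write $\varrho+\rho_0=\fl+2\rho_0$. The sum of the squares of $\phi*(\omega\fl)$ over the integers is bounded by a constant times its squared Sobolev $H^1$ norm. By \eqref{coercive} this is at most $K\|\omega\fl\|^2$. Together with the Cauchy-Schwarz inequality, this gives
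\begin{equation}\label{Sigma}
\Sigma\leq K\left(\|\omega\fl\|^2+\mu^2/\gamma\right),\qquad\int\omega^2\,\dd(\varrho+\rho_0)\leq K\,(\Sigma/\gamma)^{1/2}~.
\end{equation}
Symmetrizing the bilinear form,
\begin{equation}\label{sym}
[\fl,\fl]=\|\omega\fl\|^2+\frac12\iint\big(\omega(x)-\omega(y)\big)^2\,U_\tau(x-y)\,\dd\fl(x)\dd\fl(y)~.
\end{equation}
Since $(\omega(x)-\omega(y))^2\leq\gamma^2(x-y)^2\ex^{\gamma|x-y|}\omega(x)\omega(y)$, the last term is at most $K\gamma^2\Sigma$ in absolute value.

Put $\mathcal E=\E'\|\omega\fl\|^2$, which is finite. Combining \eqref{energy}, \eqref{Sigma} and \eqref{sym},
\begin{equation}
\mathcal E\leq K\gamma^2\left(\mathcal E+\mu^2/\gamma\right)+K\gamma^{-1/2}\log\mu\,\left(\mathcal E+\mu^2/\gamma\right)^{1/2}.
\end{equation}
With $\gamma=\mu^{-1/2}$ this implies $\mathcal E\leq K\mu^{3/2}\log\mu$.

For large $\mu$ the function $g/\omega$ is a translate of a member of a fixed bounded subset of $\cH$. So \eqref{coercive} and the Cauchy-Schwarz inequality in Fourier space give $|\fl(g)|\leq K\|\omega\fl\|$. Hence $\E'\fl(g)\leq K\mu^{3/4}(\log\mu)^{1/2}$, uniformly in $x_0$. By \eqref{convex} the lemma follows. \hfill$\square$

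\end{document}
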